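\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage, amsmath, amssymb, amscd, url}
\usepackage{palatino}

\title{A short proof of the Ginzburg--Schedler theorem on cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\oA}{\overline{A}}
\newcommand{\oOm}{\overline{\Omega}}
\newcommand{\oDR}{\overline{\mathrm{DR}}}
\newcommand{\oHH}{\overline{\mathrm{HH}}}
\newcommand{\oHC}{\overline{\mathrm{HC}}}
\newcommand{\oHD}{\overline{\mathrm{HD}}}
\newcommand{\oEHC}{\overline{\mathrm{EHC}}}
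\newcommand{\sd}{\mathsf{d}}
\newcommand{\si}{\mathsf{i}}
\newcommand{\msb}{\mathsf{b}}
\newcommand{\msB}{\mathsf{B}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\tE}{\widetilde{\mathsf{E}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cc}{_{\natural}}
\newcommand{\iso}{\;\xrightarrow{\ \sim\ }\;}

\begin{document}

\begin{abstract}
Ginzburg and Schedler showed that the extended noncommutative de Rham
complex of an algebra computes its Hochschild and cyclic homology in
each degree in the auxiliary variable $t$. We give a short,
self-contained proof. Injectivity of the comparison map is seen by
putting $t=1$, and surjectivity by sorting monomials according to the
position of their first $t$.

We deduce the structure of extended cyclic homology, with a corrected
formula for the action of the periodicity variable.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{}
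Noncommutative differential forms lead to the cyclic homology of an
algebra $A$ in two ways. One may equip the reduced forms $\oOm$ with
the Hochschild and Connes differentials $\msb$ and $\msB$.
Alternatively, as in \cite{Gi, GS1}, one may freely adjoin a variable
$t$ to the algebra of forms and divide by commutators. The resulting
\emph{extended de Rham complex} $\oDR_t$ carries the de Rham
differential $\sd$ and a contraction $\si_t$, both of which come from
derivations.

Ginzburg and Schedler compared the two by means of an explicit map,
the \emph{Tsygan map}. Their theorem \cite[Theorem 5.3.10]{GS2} says
that, for every $q\geq0$, this map identifies the homology of
$(\oOm,\msb)$ and of $(\oOm/\msB\oOm,\msb)$ with the part of degree
$q$ in $t$ of the homology of $(\oDR_t,\si_t)$ and of
$(\oDR_t/\sd\oDR_t,\si_t)$, respectively. The case $q=0$ amounts to
their new construction of cyclic homology \cite[Theorem 3.1.3]{GS2},
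and the general case determines extended cyclic homology
\cite[Theorem 5.5.2]{GS2}. In this paper we prove the theorem for all
$q$ at once, for the same map and under the same hypotheses.

The original proof treats $q=0$ by the harmonic decomposition of Cuntz
and Quillen \cite{CQ2}. For $q>0$, it degenerates $A$ to a square-zero
algebra and computes the homology of several auxiliary complexes with
the help of positive operators. A more conceptual method is due to
Yeung \cite{Ye}. He expresses the extended complex through cyclic
tensor powers of the bimodule resolution $\Om^1\to A\otimes A$ of $A$,
shows that rotation of the factors is homotopic to the identity, and
obtains the periodic and negative cyclic homology of cofibrant dg
algebras. Tsygan's review \cite{Ts}, which follows the work of Yeung
and others, contains a new proof of the Ginzburg--Schedler comparison
with cyclic homology.\footnote{The full text of \cite{Ts} was not at
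hand when this paper was written. As we recall it, that proof also
rests on tensor powers of the two-term resolution. The comparison in
the next paragraph is with this method, not with the details of
\cite{Ts}.}

To prove the theorem above by resolutions, one has to compare the
tensor powers with the bar resolution, show that rotation acts
trivially on homology, and identify the homology of $\oOm/\msB\oOm$
with cyclic homology. The last step is a result of \cite{CQ2}, proved
in \cite{GS2} by harmonic decomposition. We replace these three steps
by two observations. First, if monomials are filtered by the position
of their first $t$, then the associated graded of the Tsygan map,
before one divides by rotation, is an inclusion with contractible
complement. Second, the substitution $t=1$ proves in a few lines that
both comparison maps are injective. After that, the action of rotation
on homology need not be computed, and the result of \cite{CQ2} comes
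out as a by-product. The only homological tools we use are long exact
sequences, the five lemma, and averaging over a finite cyclic group.

Some ingredients are borrowed. The complexes $C_n$ of \S\ref{ss:ext}
are reduced versions of those in \cite{Ye}, and the truncations $X_n$
of \S\ref{ss:hoch} come from the Hodge tower of \cite{CQ3}. Identity
\eqref{karoubi} is Karoubi's \cite{Ka}. Putting $t=1$ is a variant of
the use of $\frac{d}{dt}$ in \cite[\S6.1]{GS2}, and Lemmas
\ref{contr}(i) and \ref{kernel} follow \cite[\S\S5.1, 5.6]{GS2}. The
compatibility of the Tsygan map with the differentials is due to
\cite{GS2}, after Tsygan's appendix to \cite{GS1}. We shorten its
proof by trading an exponential for a resolvent, a device familiar
from the theory of the JLO cocycle, cf.~\cite{JLO, Hi}. All of these
ingredients are proved below.

\subsection{Layout of the paper}
Section \ref{s:forms} sets up the complexes and records two elementary
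contractions. In \S\ref{s:main}, we define the Tsygan map and state
the main result, Theorem \ref{main}. Its proof occupies
\S\ref{s:proof}. In \S\ref{s:ehc}, we compute extended cyclic
homology. One clause of \cite[Theorem 5.5.2(i)]{GS2}, concerning the
action of the variable $u$, has to be amended; see Remark
\ref{r:correction}.

\section{Noncommutative differential forms}\label{s:forms}

\subsection{Hochschild and cyclic homology}\label{ss:forms}
Let $\bk$ be a commutative $\bQ$-algebra, and write
$\otimes=\otimes_\bk$. Let $A$ be a unital associative $\bk$-algebra
whose unit map $\bk\to A$ is a split injection of $\bk$-modules, and
put $\oA=A/\bk$. All commutators are graded.

We recall some standard definitions, see \cite{CQ1, CQ2}. The
differential envelope $(\Om,\sd)$ of $A$ is the tensor algebra
$T_A\Om^1$. One has $A\otimes\oA^{\otimes p}\cong\Om^p$ via
$a_0\otimes\cdots\otimes a_p\mapsto a_0\,\sd a_1\cdots\sd a_p$, and
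symmetrically $\oA\otimes A\cong\Om^1$ via
$a\otimes a'\mapsto(\sd a)a'$. The Hochschild differential is zero on
$A$ and satisfies $\msb(\alpha\,\sd a)=(-1)^{|\alpha|}[\alpha,a]$, so
that $\msb\Om^{p+1}=[A,\Om^p]$. On $f=a_0\,\sd a_1\cdots\sd a_p$, the
Hochschild differential (for $p\geq1$) and the Connes differential are
\begin{align}
\msb f&=a_0a_1\,\sd a_2\cdots\sd a_p
 +\sum_{j=1}^{p-1}(-1)^j a_0\,\sd a_1\cdots\sd(a_ja_{j+1})\cdots\sd a_p
 \label{b}\\
 &\qquad+(-1)^p a_pa_0\,\sd a_1\cdots\sd a_{p-1},\nonumber\\
\msB f&=\sum_{j=0}^{p}(-1)^{jp}\,
 \sd a_j\cdots\sd a_p\,\sd a_0\cdots\sd a_{j-1}.\label{B}
\end{align}
They anticommute and descend to $\oOm=\Om/\bk$. Let $u$ be a variable
of degree $-2$, and let $R=\bk[u,u^{-1}]/u\bk[u]$. Reduced Hochschild
and cyclic homology are
\[
\oHH(A)=H(\oOm,\msb),\qquad
\oHC(A)=H(\oOm\otimes R,\ \msb-u\msB).
\]
Multiplication by $u$ induces the periodicity operator
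$S:\oHC_p(A)\to\oHC_{p-2}(A)$.

\subsection{The extended de Rham complex}\label{ss:ext}
Consider the free product $\Om_t=\Om*_\bk\bk[t]$. Its part of degree
$q$ in $t$ is $\Om^{\otimes(q+1)}$, spanned by the monomials
$\omega_0\,t\,\omega_1\cdots t\,\omega_q$. The unqualified word
`degree' refers to the de Rham degree $p$, to which $t$ does not
contribute. We call $n=p+q$ the \emph{length}. The algebra $\Om_t$ is
the tensor algebra over $A$ of the bimodule $M=\Om^1\oplus AtA$, and
its part of length $n$ is $W_n=M^{\otimes_A n}$.

Extend $\sd$ to $\Om_t$ by $\sd t=0$, and let $\si_t$ be the odd
derivation with
\[
\si_t(t)=0,\qquad \si_t(a)=0,\qquad \si_t(\sd a)=[a,t]\qquad(a\in A).
\]
Thus $\si_t$ preserves length and $\sd$ raises it by one. We have
$\si_t^2=0$ and $\sd\si_t+\si_t\sd=[-,t]$, since these are identities
between derivations that hold on generators. So $\sd$ and $\si_t$
induce anticommuting differentials on
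\[
\oDR_t=\Om_t\big/\bigl([\Om_t,\Om_t]+\bk[t]\bigr)
      =\bigoplus\nolimits_{p,q}\ \oDR_t^{p,q}.
\]
The class of $x\in\Om_t$ is denoted by $x\cc$. The part with $q=0$ is
the reduced Karoubi-de Rham complex $\oDR$, and we put
$\oHD(A)=H(\oDR,\sd)$.

For each $n\geq0$, we will work with three complexes. They have
differential $\si_t$ and lie in degrees $0,\ldots,n$:
\[
C_n=W_n\big/\bigl([A,W_n]+\bk t^n\bigr),\qquad
D_n=\bigoplus\nolimits_{p+q=n}\oDR_t^{p,q},\qquad
Q_n=D_n/\sd D_{n-1}.
\]
For $n<0$, all three are set equal to zero. The degree $n$ term of
$C_n$ is $\oOm^n/\msb\oOm^{n+1}$, and $C_0=D_0$.

For $n\geq1$, the rotation $\tau(wx)=(-1)^{|w||x|}xw$, where
$w\in W_{n-1}$ and $x\in M$, is an automorphism of the complex $C_n$
with $\tau^n=\Id$. Since $A$ and $M$ generate $\Om_t$, we have
$[\Om_t,\Om_t]=[A,\Om_t]+[M,\Om_t]$. Hence $D_n=C_n/(\Id-\tau)C_n$.
Averaging over the powers of $\tau$ shows that the projection
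$C_n\to D_n$ restricts to an isomorphism on the subcomplex of
invariants:
\begin{equation}\label{avg}
(C_n)^\tau\iso D_n.
\end{equation}

The same description of commutators applies with $\Om$ and
$\Om t\Om$ in place of $A$ and $M$. For $q\geq1$, it shows that
$\omega_1\otimes\cdots\otimes\omega_q\mapsto(\omega_1t\cdots\omega_qt)\cc$
gives an isomorphism, compatible with $\sd$,
\begin{equation}\label{necklace}
(\Om^{\otimes q}/\bk)_{\bZ/q}\iso\oDR_t^{\bullet,q}.
\end{equation}
In particular $\oDR_t^{\bullet,1}=\oOm$, and $\si_t$ restricts to a
map $\si:\oDR^p\to\oOm^{p-1}$.

\subsection{Two contractions}
Recall that a contractible complex of $\bk$-modules stays contractible
when tensored with any complex. For this reason no flatness assumption
will be needed.

\begin{lemma}\label{contr}
\textsf{\upshape(i)} For $q\geq1$, the complex
$(\oDR_t^{\bullet,q},\sd)$ is acyclic.

\textsf{\upshape(ii)} For $m\geq0$, the complex of $\bk$-modules
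$(W_m,\si_t)$ is the direct sum of $t^mA\cong A$ and a contractible
complex.
\end{lemma}

\begin{proof}
(i) A splitting $A=\bk\oplus\oA$ gives
$\Om^p=\oA^{\otimes p}\oplus\oA^{\otimes(p+1)}$. The map $\sd$ kills
the first summand and carries the second identically onto the first
summand of $\Om^{p+1}$. So $\Om$ is the sum of $\bk$ and a
contractible complex, and $\Om^{\otimes q}/\bk$ is contractible. Now
use \eqref{necklace} and exactness of $\bZ/q$-coinvariants over $\bQ$.

(ii) Let $N$ be the contractible complex $\Id:\oA\to\oA$, in degrees
$1$ and $0$. Map $\bk\oplus N$ to $M$ by sending $1\in\bk$ to $t$, and
$a\in\oA$ to $\sd a$ in degree $1$ and to $[a,t]$ in degree $0$. The
induced map of complexes of right $A$-modules
$(\bk\oplus N)\otimes A\to M$ is bijective. In degree $1$ this was
recalled in \S\ref{ss:forms}, and in degree $0$ the formula
$ata'=t\,aa'+[a,t]\,a'$ provides the inverse. Therefore, for $m\geq1$,
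\[
W_m=M\otimes_AW_{m-1}\ \cong\ tW_{m-1}\oplus(N\otimes W_{m-1}),
\]
with $tW_{m-1}\cong W_{m-1}$. The claim follows by induction from
$W_0=A$.
\end{proof}

\section{Main results}\label{s:main}

\subsection{The Tsygan map}
Put $g=(1-t)^{-1}=1+t+t^2+\cdots$ and define
\[
\Phi(a_0\,\sd a_1\cdots\sd a_p)
 =a_0\,g\,\sd a_1\,g\cdots\sd a_p\,g\ \in\ \prod\nolimits_nW_n.
\]
The component of length $n$ gives a degree preserving map
$\Phi_n:\oOm\to C_n$. We set
\[
\EE_n:\ \oOm\to D_n,\qquad \EE_n(f)=\tfrac1{n!}\,\Phi_n(f)\cc,
\]
and $\EE_n=0$ for $n<0$. The sum $\EE=\sum_n\EE_n$ is the Tsygan map
of \cite[\S5.3]{GS2}:
\[
\EE(a_0\,\sd a_1\cdots\sd a_p)=\sum_{k_0,\ldots,k_p\geq0}
\frac{(a_0\,t^{k_0}\,\sd a_1\,t^{k_1}\cdots\sd a_p\,t^{k_p})\cc}
     {(k_0+\cdots+k_p+p)!}.
\]
On $\oOm^p$, its component of degree $q$ in $t$, called $\EE^q$ in
\cite{GS2}, is $\EE_{p+q}$.

\begin{lemma}\label{chain}
One has $\Phi_n\msb=\si_t\Phi_n$, hence $\EE_n\msb=\si_t\EE_n$.
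Moreover, $\EE_n\msB=\sd\EE_{n-1}$.
\end{lemma}

\begin{proof}
Let $f=a_0\,\sd a_1\cdots\sd a_p$. From $gt=tg=g-1$ we get
$g[a,t]g=ag-ga$, whence
\[
\si_t\Phi(f)=\sum_{j=1}^p(-1)^{j-1}\,
a_0(g\,\sd a_1)\cdots(g\,\sd a_{j-1})\,(a_jg-ga_j)\,
(\sd a_{j+1}\,g)\cdots(\sd a_p\,g).
\]
By the Leibniz rule, the second half of the $j$-th summand and the
first half of the next one add up to
$(-1)^j\Phi(a_0\,\sd a_1\cdots\sd(a_ja_{j+1})\cdots\sd a_p)$. The two
halves left over are $\Phi(a_0a_1\,\sd a_2\cdots\sd a_p)$ and
$(-1)^p\Phi(a_0\,\sd a_1\cdots\sd a_{p-1})\,a_p$. Modulo commutators
with $A$, the total is $\Phi(\msb f)$, by \eqref{b}.

Next, $\sd\Phi(f)\cc=(\sd a_0\,g\cdots\sd a_p\,g)\cc$. By \eqref{B},
we obtain $\Phi(\msB f)\cc$ from this expression by replacing one
factor $g$ by $g^2=\sum_k(k+1)t^k$ and summing over the $p+1$ choices.
This multiplies the monomial
$(\sd a_0\,t^{k_0}\cdots\sd a_p\,t^{k_p})\cc$ by $\sum_j(k_j+1)$,
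which is its length. Thus
$\Phi_n(\msB f)\cc=n\,\sd\Phi_{n-1}(f)\cc$, and it remains to divide
by $n!$.
\end{proof}

\subsection{The comparison theorem}
Observe that $H_p(D_{p+q})$ and $H_p(Q_{p+q})$ are the components of
bidegree $(p,q)$ of $H(\oDR_t,\si_t)$ and
$H(\oDR_t/\sd\oDR_t,\si_t)$, respectively.

\begin{theorem}[Ginzburg--Schedler]\label{main}
Let $p,q\geq0$ and $n=p+q$. Then $\EE_n$ induces isomorphisms
\begin{align}
H_p(\oOm,\msb)&\iso H_p(D_n),\label{hh}\\
H_p(\oOm/\msB\oOm,\msb)&\iso H_p(Q_n).\label{hc}
\end{align}
In addition, the map $\sum_rf_ru^{-r}\mapsto f_0$ induces an
isomorphism
\begin{equation}\label{cq}
\oHC_p(A)\iso H_p(\oOm/\msB\oOm,\msb).
\end{equation}
\end{theorem}

Isomorphism \eqref{cq} is the result of Cuntz and Quillen
\cite[Proposition 3.1]{CQ2} mentioned in the introduction.

For $q=0$, the homology on the right is taken in the top degree of
$D_p$ or $Q_p$, and $\EE_p(f)=\frac1{p!}f\cc$ for $f\in\oOm^p$. The
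theorem then specializes to \cite[Theorem 3.1.3]{GS2}:

\begin{corollary}
The maps $f\mapsto f\cc$ and $\sum_rf_ru^{-r}\mapsto(f_0)\cc$ induce
isomorphisms
\begin{align*}
\oHH_p(A)&\iso\ker\bigl(\si:\oDR^p\to\oOm^{p-1}\bigr),\\
\oHC_p(A)&\iso\ker\bigl(\si:\oDR^p/\sd\oDR^{p-1}\to
 \oOm^{p-1}/\sd\oOm^{p-2}\bigr).
\end{align*}
\end{corollary}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{Injectivity}\label{ss:inj}
We treat \eqref{hh} and \eqref{hc} together. The substitution $t=1$ is
an algebra homomorphism $\Om_t\to\Om$ that commutes with $\sd$ and
kills the image of $\si_t$. The induced map $\oDR_t\to\oDR$ sends
$\EE_n(f)$, for $f\in\oOm^p$, to $\frac1{n!}\binom np f\cc$.

Let $f$ represent a class in the kernel of \eqref{hh} or of
\eqref{hc}. Putting $t=1$, we find $f\cc=0$ in the first case, and
$f\cc=(\sd h)\cc$ for some $h\in\oOm^{p-1}$ in the second. If $p=0$,
either equation says that $f\in\msb\oOm$, as required. So let
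$p\geq1$. Since $(\msB h)\cc=p\,(\sd h)\cc$, in the second case we
replace $f$ by $f-\frac1p\msB h$. As $\sd\msB=0$, in both cases we now
have
\[
f\cc=0\qquad\text{and}\qquad\sd\msb f=0.
\]

For $\alpha\in\Om^{p-1}$ and $a\in A$, the definition of $\msb$ gives
\begin{equation}\label{karoubi}
(\msb\sd+\sd\msb)(\alpha\,\sd a)
=(-1)^p[\sd\alpha,a]+(-1)^{p-1}\sd[\alpha,a]
=\alpha\,\sd a-(-1)^{p-1}(\sd a)\,\alpha.
\end{equation}
Therefore, in the top term $\oOm^p/\msb\oOm^{p+1}$ of $C_p$, we have
$(\Id-\tau)f=\sd\msb f=0$. Thus the class of $f$ in $C_p$ is
$\tau$-invariant, and its image $f\cc$ in $D_p$ vanishes. By
\eqref{avg}, that class is zero, i.e., $f\in\msb\oOm$. Hence
\eqref{hh} and \eqref{hc} are injective.

\subsection{Surjectivity in the Hochschild case}\label{ss:hoch}
The chain map $\Phi_n$ vanishes in degrees above $n$, so it factors
through the complex
\[
X_n=\bigl(\,\oOm^n/\msb\oOm^{n+1}\xrightarrow{\ \msb\ }\oOm^{n-1}
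\xrightarrow{\ \msb\ }\cdots\xrightarrow{\ \msb\ }\oOm^0\,\bigr).
\]
This complex has the same homology as $(\oOm,\msb)$ in degrees
$p\leq n$. By \eqref{avg}, the map $H(C_n)\to H(D_n)$ is onto. So
surjectivity of \eqref{hh} follows from

\begin{proposition}\label{first}
The map $\Phi_n:X_n\to C_n$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
For $n=0$ it is the identity, so let $n\geq1$. Cutting each monomial
at its first $t$ gives a decomposition of $A$-bimodules
\[
W_n=\Om^n\ \oplus\ \bigoplus_{j=0}^{n-1}\Om^j\,t\,W_{n-1-j},
\qquad
\Om^j\,t\,W_{n-1-j}\cong A\otimes\oA^{\otimes j}\otimes W_{n-1-j}.
\]
Dividing by commutators with $A$, we obtain
\begin{equation}\label{cut}
W_n/[A,W_n]=\Om^n/\msb\Om^{n+1}\ \oplus\
\bigoplus_{j=0}^{n-1}\oA^{\otimes j}\otimes W_{n-1-j},
\end{equation}
where $a_0\,\sd a_1\cdots\sd a_j\,t\,w$ corresponds to
$a_1\otimes\cdots\otimes a_j\otimes wa_0$. To get $C_n$, one further
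divides the summand with $j=0$ by $\bk t^{n-1}$.

Give the summand $\Om^n/\msb\Om^{n+1}$ the index $j=n$, and let
$F_jC_n$ be the sum of the summands of index at most $j$. When $\si_t$
acts on a factor $\sd a$ that is not preceded by any $t$, it lowers
the index. Hence $F_jC_n$ is a subcomplex, and for $j<n$ the
differential on $F_j/F_{j-1}$ is $(-1)^j\Id\otimes\si_t$. Let $F_jX_n$
be the part of $X_n$ of degree at most $j$.

For $f\in\oOm^j$ with $j\leq n$, we have
$\Phi_n(f)\equiv f\,t^{n-j}$ modulo $F_{j-1}C_n$, since in every other
monomial of $\Phi_n(f)$ some $t$ precedes the last $\sd a$. So
$\Phi_n$ respects the filtrations. On $F_n/F_{n-1}$ it is the
identity. On $F_j/F_{j-1}$, for $j<n$, it is
\[
a_0\,\sd a_1\cdots\sd a_j\ \longmapsto\
a_1\otimes\cdots\otimes a_j\otimes t^{n-1-j}a_0,
\]
where for $j=0$ the element $a_0$ is taken modulo $\bk$ on both sides.
By Lemma \ref{contr}(ii), this is the inclusion of a direct summand
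with contractible complement. The filtrations are finite, so $\Phi_n$
is a quasi-isomorphism.
\end{proof}

\subsection{Surjectivity in the cyclic case}\label{ss:cyc}
The complex $(\oDR_t\otimes R,\ \si_t-u\sd)$ is the direct sum of its
subcomplexes
\[
T_n=\bigoplus\nolimits_{r\geq0}D_{n-r}\,u^{-r}.
\]
Let $\pi:T_n\to Q_n$ be the surjective chain map
$\sum_rz_ru^{-r}\mapsto z_0\bmod\sd D_{n-1}$. Only the first assertion
of the next lemma is needed here; the second will be used in
\S\ref{s:ehc}.

\begin{lemma}\label{kernel}
For $\ell\leq n$, the map $\pi$ induces an isomorphism
$H_\ell(T_n)\cong H_\ell(Q_n)$. For $m\geq1$, taking the coefficient
of $u^{-m}$ modulo $t$ induces an isomorphism
$H_{n+m}(T_n)\cong\oHD_{n-m}(A)$.
\end{lemma}

\begin{proof}
The complex $K=\ker\pi$ has a finite decreasing filtration by degree
in $t$. Since $\si_t$ raises that degree, the $q$-th graded piece is,
with $p=n-q$, the complex
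\[
0\to\oDR_t^{0,q}\,u^{-p}\to\cdots\to\oDR_t^{p-1,q}\,u^{-1}
\to\sd\oDR_t^{p-1,q}\to0
\]
with differential $-u\sd$. For $q\geq1$ it is acyclic, by Lemma
\ref{contr}(i). So $K$ maps quasi-isomorphically onto the piece with
$q=0$. The homology of that piece consists of the groups
$\oHD_{n-m}(A)\,u^{-m}$, $m\geq1$, in degrees $n+m$. Thus $H(K)$
vanishes in degrees at most $n$, while $Q_n$ vanishes in degrees above
$n$. Both assertions follow from the long exact sequence of
$0\to K\to T_n\to Q_n\to0$.
\end{proof}

By Lemma \ref{chain}, the formula
$\tE_n\bigl(\sum_rf_ru^{-r}\bigr)=\sum_r\EE_{n-r}(f_r)\,u^{-r}$
defines a chain map $\oOm\otimes R\to T_n$. These maps form a
commutative diagram with exact rows
\begin{equation}\label{ladder}
\begin{CD}
0@>>>\oOm@>>>\oOm\otimes R@>{u}>>\oOm\otimes R@>>>0\\
@.@VV{\EE_n}V@VV{\tE_n}V@VV{\tE_{n-1}}V@.\\
0@>>>D_n@>>>T_n@>{u}>>T_{n-1}@>>>0.
\end{CD}
\end{equation}
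We claim that
\begin{equation}\label{total}
\tE_n:\ \oHC_\ell(A)\iso H_\ell(T_n)\qquad\text{for all }\ell\leq n.
\end{equation}
For $n<0$ both sides vanish. For $n\geq0$, the long exact sequence of
the top row maps to
\[
H_{\ell-1}(T_{n-1})\to H_\ell(D_n)\to H_\ell(T_n)\to
H_{\ell-2}(T_{n-1})\to H_{\ell-1}(D_n).
\]
The maps to the four outer terms are bijective, by \eqref{hh} and
induction on $n$. The five lemma gives \eqref{total}.

By \eqref{total} and Lemma \ref{kernel}, the map $\pi\tE_n$ induces an
isomorphism $\oHC_p(A)\to H_p(Q_n)$ for $p\leq n$. This isomorphism is
the composite
\[
\oHC_p(A)\xrightarrow{\ \eqref{cq}\ }H_p(\oOm/\msB\oOm,\msb)
\xrightarrow{\ \eqref{hc}\ }H_p(Q_n).
\]
The second arrow is injective by \S\ref{ss:inj}, so both arrows are
bijective. Theorem \ref{main} is proved. \qed

\section{Extended cyclic homology}\label{s:ehc}

\subsection{}
In \cite[\S5.5]{GS2}, reduced extended cyclic homology and its
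components of weight $m\in\bZ$ are defined by
\[
\oEHC(A)=H(\oDR_t\otimes R,\ \si_t-u\sd),\qquad
\oEHC_\ell(A,m)=H_\ell(T_{\ell-m}).
\]
Part (ii) of \cite[Theorem 5.5.2]{GS2}, which identifies
$H_p(D_{p+q})$ with $\oHH_p(A)$ and $H_p(Q_{p+q})$ with $\oHC_p(A)$,
is contained in Theorem \ref{main}. Part (i) takes the following form.

\begin{theorem}\label{ehc}
There are canonical isomorphisms
\[
\oEHC_\ell(A,m)\cong
\begin{cases}
\oHD_{\ell-2m}(A),&m>0,\\
\oHC_\ell(A),&m\leq0.
\end{cases}
\]
In particular, $\oEHC_\ell(A,m)=0$ for $2m>\ell$. Marking the
component of weight $m$ by $u^{-m}$ if $m>0$, and by $t^{-m}$ if
$m\leq0$, we get
\[
\oEHC(A)\ \cong\
\bigl(\oHD(A)\otimes u^{-1}\bk[u^{-1}]\bigr)\ \oplus\ \oHC(A)[t].
\]
For $x\in\oHD_p(A)$ and $y\in\oHC(A)$, the action of $u$ is given by
\[
u\cdot xu^{-m}=xu^{1-m}\quad(m\geq2),\qquad
u\cdot xu^{-1}=\iota(x),\qquad
u\cdot yt^q=(Sy)\,t^{q+1},
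\]
where $\iota$ is the inclusion $\oHD_p(A)\subseteq H_p(Q_p)$ of
submodules of $\oDR^p/\sd\oDR^{p-1}$, followed by the isomorphism
$H_p(Q_p)\cong\oHC_p(A)$ of Theorem \ref{main}.
\end{theorem}

\begin{proof}
Take $n=\ell-m$. The case $m>0$ is the second assertion of Lemma
\ref{kernel}, and the case $m\leq0$ is \eqref{total}. The first two
formulas for $u$ hold because the coefficient of $u^{1-m}$ in $uz$ is
the coefficient of $u^{-m}$ in $z$. For the third, let
$y\in\oHC_\ell(A)$. Then $yt^q$ stands for $\tE_{\ell+q}(y)$, and
$u\,\tE_{\ell+q}(y)=\tE_{\ell+q-1}(Sy)$ by \eqref{ladder}. As $Sy$ has
degree $\ell-2$, this is $(Sy)\,t^{q+1}$.
\end{proof}

\begin{remark}\label{r:correction}
In the arXiv version of \cite[Theorem 5.5.2(i)]{GS2}, the variable $u$
is said to act by zero on the summand $\oHC(A)[t]$. By Theorem
\ref{ehc}, this holds exactly when $S=0$. It fails for
$A=\bk\times\bk$. There $\oHH_1(A)=0$, so the long exact sequence of
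the top row of \eqref{ladder} shows that $S$ maps $\oHC_2(A)$ onto
$\oHC_0(A)\cong\bk$. The other assertions of that theorem are
unaffected.
\end{remark}

\end{document}
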